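# Exact spectra and a general Planck law for analogue Hawking radiation in cavities with moving boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawking-like radiation in a cavity has so far been characterized by fits to numerically computed Bogoliubov coefficients. We obtain these coefficients in closed form, with an explicit exponentially small remainder, for expanding, collapsing and rigidly displaced cavities. The solution fixes the gray-body factor without free parameters. It also shows that detailed balance can hold for arbitrarily slow motion, so this condition does not identify Hawking radiation. We then prove a Planck law for arbitrary smooth trajectories: the occupation of each mode equals the average over light rays of the Planck factor at the local peeling temperature, up to an explicit error controlled by the total variation of that temperature. This gives the limiting spectrum after any fixed number of expansions with adiabatic returns. Finally, no Bogoliubov coefficient can exceed one in modulus, which rules out their runaway growth under repeated cycles.

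## I. Introduction

Hawking radiation [1] originates in the exponential redshift of outgoing light rays. A receding mirror can produce the same redshift [2]. For an *in* frequency $\omega'$ much larger than the *out* frequency $\omega$, its Bogoliubov coefficients obey

$$
|\beta|^2\simeq\frac{n(\omega)}{2\pi\kappa\omega'},\qquad |\alpha|\simeq e^{\pi\omega/\kappa}|\beta|,\qquad n(\omega)=\frac1{e^{2\pi\omega/\kappa}-1}. \tag{1}
$$

The second relation is called detailed balance. Superconducting circuits provide rapidly moving effective mirrors [3], but these travel only a finite distance, and the field may be confined. One must therefore ask how much of Eq. (1) survives.

This question was studied numerically in Ref. [4], and in more detail by García Martín-Caro, Olmedo and Sánchez Velázquez [5]. For expanding cavities they fitted the coefficients, in certain frequency bands, to Eq. (1) times an oscillating gray-body factor. They found no fit for collapsing or rigid cavities. Under repeated cycles they saw the thermal structure disappear after about three repetitions. The coefficients then grew rapidly, and they left open whether this instability is physical.

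The available analytic results do not cover this setting. The cavity problem reduces to Moore's equation [6–9], whose known exact solutions, reviewed and extended in Ref. [10], concern other motions. Exact spectra are known for several single mirrors that start and end at rest [11–13]. The closest calculation is that of Toussaint [14], who solves the accelerating half of the trajectory of Refs. [4,5], for one mirror that never stops and with no cavity. For general motions, Barceló, Liberati, Sonego and Visser [15] showed that a slowly varying peeling rate gives an approximately thermal flux of localized wave packets. A cavity mode, however, overlaps with all the radiation at once, including the transients and the partners of the Hawking quanta.

In this work we replace the fits by a closed-form solution, Eqs. (8)–(10), which also covers the configurations that had no fit. We then prove a Planck law for individual cavity modes, Eq. (21), valid for arbitrary trajectories and without a pointwise adiabatic condition. All results are analytic.

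Sec. II expresses the Bogoliubov coefficients in terms of light rays. Secs. III and IV solve the expanding, rigid and collapsing cavities. Sec. V presents the Planck law, Sec. VI applies it to cycles, and Sec. VII concludes. The longer proofs are in three appendices.

## II. Quantum fields and light rays between moving boundaries

We consider a massless scalar field that vanishes at $x=f(t)$ and $x=g(t)>f(t)$, with $\hbar=c=1$. The trajectories are smooth and timelike, and they approach rest exponentially fast, with all derivatives, as $t\to\pm\infty$.

Let $z_L=f(-\infty)-f$ and $z_R=g-g(-\infty)$ be the outward displacements, with final values $\epsilon_L$ and $\epsilon_R$. The initial and final lengths are $L_0$ and $L_1=L_0+\epsilon_L+\epsilon_R$. The *in* and *out* frequencies are $\omega_I=\pi I/L_0$ and $\omega_J=\pi J/L_1$, with gaps $\Delta\omega_I=\pi/L_0$ and $\Delta\omega_J=\pi/L_1$.

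We follow the ray construction of Refs. [6,8]. Each straight segment of a bouncing ray has an *in* label $t\mp[x-f(-\infty)]$ modulo $2L_0$, with the upper sign for right-moving segments. It has a similar *out* label, built from $f(+\infty)$ and $2L_1$. A reflection on mirror $m$ adds $2z_m$ to the first label and $2(z_m-\epsilon_m)$ to the second.

Call $h$ the *in* label of a ray in the far past, and $y$ its *out* label in the far future. The ray that meets mirror $m$ at time $t$ has

$$
\begin{aligned}
h&=t-z_m(t)+\delta_{mR}L_0-2\sum_{\rm earlier}z,\\
y&=t+z_m(t)-\epsilon_m+\delta_{mR}L_1+2\sum_{\rm later}(z-\epsilon),
\end{aligned}\tag{2}
$$

where the sums run over its other reflections. This defines a smooth map $h(y)$ with $h'>0$ and $h(y+2L_1)=h(y)+2L_0$.

Any function on the set of rays gives a solution: take its value on the left-moving ray through a point minus its value on the right-moving one. On a mirror the two rays coincide, so the solution vanishes there. The normalized *in* and *out* modes come from $e^{-i\omega_Ih}/\sqrt{4\pi I}$ and $e^{-i\omega_Jy}/\sqrt{4\pi J}$. Fourier expansion then gives the known formula [7,9]

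$$
\left.\begin{matrix}\beta_{IJ}\\ \alpha_{IJ}\end{matrix}\right\}
=\sqrt{\frac JI}\,\frac1{2L_1}\oint dy\;e^{-i\omega_Ih(y)\mp i\omega_Jy}, \tag{3}
$$

where $\oint$ covers one period. In the *in* vacuum, the occupation of mode $J$ is $N_J=\sum_I|\beta_{IJ}|^2$.

The exponential in Eq. (3) integrates to zero against $\omega_I\,dh\pm\omega_J\,dy$. We use this in two ways. First, we may integrate against either $dy$ or $dh$, and bounding the exponential by one gives

$$
|\alpha_{IJ}|,\ |\beta_{IJ}|\le\min\left(\sqrt{J/I},\sqrt{I/J}\right)\le1. \tag{4}
$$

Second, we may replace $dy$ by $\omega_I(dy-dh)/(\omega_I\pm\omega_J)$. By Eq. (2), $dy-dh=2\sum dz$, summed over all reflections of the ray. As $y$ covers one period, these reflections sweep each worldline once. Hence

$$
\left.\begin{matrix}\beta_{IJ}\\ \alpha_{IJ}\end{matrix}\right\}
=\sqrt{\frac{\omega_I\omega_J}{L_0L_1}}\,\frac1{\omega_I\pm\omega_J}\sum_{m=L,R}\int_{-\infty}^{\infty}dt\;\dot z_m\,e^{-i\omega_Ih\mp i\omega_Jy}. \tag{5}
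$$

This exact identity is the cavity version of a standard single-mirror formula [12,13]. Here and below, expressions for $\alpha_{IJ}$ assume $\omega_I\ne\omega_J$.

## III. Exact analysis for expanding cavities

After a shift of the time origin, the trajectories of Ref. [5] are

$$
z_m(t)=\frac1{2\kappa}\log\frac{1+e^{2\kappa t+s_m}}{1+e^{2\kappa t-s_m}},\qquad s_m=\kappa\epsilon_m. \tag{6}
$$

We allow $s_L$ and $s_R$ to be independent and of either sign. We write $\epsilon=\max_m|\epsilon_m|$, $D=\inf g-\sup f$ and $d=D-\epsilon$, and assume $\kappa d\ge1$. Define

$$
\begin{gathered}
a=\frac{\omega_J+\omega_I}{2\kappa},\qquad b=\frac{\omega_J-\omega_I}{2\kappa},\\
G_s(a,b)=(1-e^{-2s})\,e^{-is(a+b)}\,{}_2F_1\!\left(1+ia,1+ib;2;1-e^{-2s}\right).
\end{gathered}\tag{7}
$$

Our first main result, proved in Appendix A, is

$$
\beta_{IJ}=\frac{\pi}{4\kappa^2}\sqrt{\frac{\omega_I\omega_J}{L_0L_1}}\;
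\frac{e^{ias_L}G_{s_L}+(-1)^{I+J}e^{ias_R}G_{s_R}}{\sinh\pi a}+R_+, \tag{8}
$$

$$
\alpha_{IJ}=-\frac{\pi}{4\kappa^2}\sqrt{\frac{\omega_I\omega_J}{L_0L_1}}\;
\frac{e^{-ibs_L}G_{s_L}+(-1)^{I+J}e^{-ibs_R}G_{s_R}}{\sinh\pi b}+R_-, \tag{9}
$$

with

$$
|R_\pm|\le\sqrt{\frac{\omega_I\omega_J}{L_0L_1}}\;\frac{4\,[1+(\omega_I+\omega_J)d]}{\kappa\,|\omega_I\pm\omega_J|}\;e^{-2\kappa d}. \tag{10}
$$

The function $G_s$ is real and satisfies $G_{-s}(a,b)=-G_s(a,-b)$. Reversing a displacement therefore exchanges the two frequencies.

Ref. [5] uses $L_0=1$, with $(\kappa,\epsilon)=(33.3,\,0.375)$ or $(1200,\,0.125)$. For the first pair, $e^{-2\kappa d}$ is below $10^{-18}$ for expanding cavities and below $10^{-7}$ for the rigid one. For the second pair it is at most $e^{-1800}$. We omit $R_\pm$ in the rest of this section and in Sec. IV.

The same function $G_s$ appears in both coefficients. If one mirror is static, or if $s_L=s_R$, it cancels from the ratio of nonzero coefficients:

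$$
\frac{|\alpha_{IJ}|}{|\beta_{IJ}|}=\frac{\sinh\pi a}{|\sinh\pi b|}
=e^{\pi\omega_J/\kappa}\,\frac{1-e^{-\pi(\omega_I+\omega_J)/\kappa}}{\left|1-e^{-\pi(\omega_I-\omega_J)/\kappa}\right|}. \tag{11}
$$

Detailed balance thus holds with exponential accuracy when $\omega_I-\omega_J\gg\kappa$. However, Eq. (11) does not depend on $s$. It holds for a collapsing cavity, and for a mirror whose maximum speed $\tanh(|s|/2)$ is arbitrarily small. Detailed balance alone is therefore not evidence of Hawking radiation.

For $s>0$ and $1+a^2\le e^{2s}$, Appendix A also gives an elementary form of $G_s$. With $\nu=\omega_J/\kappa$,

$$
G_s=2\left[\frac{\sinh\pi a\,\sinh\pi b}{\pi ab\,\nu\sinh\pi\nu}\right]^{1/2}(\sin\vartheta+\varrho), \tag{12}
$$

$$
\vartheta=s\nu+\arg\frac{\Gamma(1+i\nu)}{\Gamma(1+ia)\Gamma(1+ib)},\qquad|\varrho|\le2a^2e^{-2s}. \tag{13}
$$

### A. One receding mirror

Let $s_L=0$ and $s_R=s>0$. The fit proposed in Ref. [5] is

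$$
|\beta^{\rm(f)}_{IJ}|^2=\frac{N_\beta\Delta\omega_I\Delta\omega_J}{\pi\kappa\omega_I}\,n(\omega_J)\left\{A_\beta+B_\beta\sin^2[(1+C_\beta)\epsilon\omega_J]\right\}. \tag{14}
$$

We insert Eq. (12) into Eq. (8) and use $\sinh\pi b/(\sinh\pi a\sinh\pi\nu)=\coth\pi a-\coth\pi\nu$. The result is

$$
|\beta_{IJ}|^2=\frac{2\Delta\omega_I\Delta\omega_J}{\pi\kappa}\,\frac{\omega_I}{\omega_I^2-\omega_J^2}
\left[n(\omega_J)-n\!\left(\frac{\omega_I+\omega_J}2\right)\right](\sin\vartheta+\varrho)^2. \tag{15}
$$

The spectrum is a difference of two Planck factors, and $|\alpha_{IJ}|$ follows from Eq. (11).

**Small accelerations:** For $\kappa=33.3$ and $I,J\le100$, one has $|\varrho|<10^{-8}$. When $\omega_I\gg\kappa,\omega_J$, Eq. (15) takes the form (14) with $N_\beta B_\beta=2$ and $A_\beta=0$. The phase $\vartheta$ is odd in $\nu$, and its linear term gives

$$
C_\beta=-\frac1s\left[\gamma_E+{\rm Re}\,\psi\!\left(1+\frac{i\omega_I}{2\kappa}\right)\right], \tag{16}
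$$

where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. This shift is the same for $\alpha$ and $\beta$, and it vanishes as $\omega_I\to0$. Both properties were observed in Ref. [5].

For $\omega_J-\omega_I\gg\kappa$ the second Planck factor dominates, and the decay is $e^{-\pi(\omega_I+\omega_J)/\kappa}$. The power-law tail reported in Ref. [5] is absent, down to the level of Eq. (10).

**Large accelerations:** For $\omega_I,\omega_J\ll\kappa$ and $s\gg1$, Eq. (15) becomes

$$
|\beta_{IJ}|^2\simeq\frac{\omega_I\sin^2(\epsilon\omega_J)}{L_0L_1\,\omega_J(\omega_I+\omega_J)^2}. \tag{17}
$$

This also agrees with the fit when $\omega_J\ll\omega_I$, but $\kappa$ has dropped out. Agreement with Eq. (14) in this regime does not measure a temperature.

### B. Two symmetrically receding mirrors

For $s_L=s_R$ the coefficients vanish when $I+J$ is odd. When $I+J$ is even, the two amplitudes add, and $|\beta_{IJ}|^2$ is four times Eq. (15), with $L_1=L_0+2\epsilon$.

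Hence $N_\beta B_\beta=8$, whereas Ref. [5] takes $N_\beta=4$. As a check, the modes that vanish at the center describe a cavity of half the length with one moving mirror. Both frequency gaps are doubled there, which gives the same factor of four.

### C. Rigidly displaced cavity

Now $s_R=-s_L=s$. By Eq. (12), the envelope of the left mirror's amplitude, relative to that of the right mirror, is

$$
\left[\frac{\omega_J\sinh(\pi\omega_J/\kappa)}{\omega_I\sinh(\pi\omega_I/\kappa)}\right]^{1/2}. \tag{18}
$$

**Small accelerations:** For $\omega_I-\omega_J\gg\kappa$ this ratio is exponentially small. In that band the rigid cavity obeys Eqs. (11) and (15), away from the zeros of $\sin\vartheta$. For $\kappa=33.3$, $I=100$ and $J\le10$, the left mirror and the remainder (10) together contribute less than $10^{-3}$ of the envelope.

This thermal band was not found in Ref. [5]. A likely reason is the cutoff at 1024 modes, since the left mirror blueshifts rays by up to $e^s\simeq3\times10^5$.

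**Large accelerations:** For $\omega_I,\omega_J\ll\kappa$ the ratio is $\omega_J/\omega_I$, so both mirrors matter. Their relative phases in Eqs. (8) and (9) differ, and Eq. (11) fails. This is consistent with the deviations from detailed balance found in Ref. [5] for this regime.

## IV. Exact analysis for collapsing cavities

For one advancing mirror, $|\beta_{IJ}|^2$ is given by Eqs. (13) and (15) with $s\to|s|$ and $\omega_I\leftrightarrow\omega_J$. For two symmetric mirrors, the parity rule and the factor of four of Sec. III B apply again.

**Small accelerations:** For one mirror and $\omega_J\gg\kappa,\omega_I$ we obtain

$$
|\beta_{IJ}|^2\simeq\frac{2\Delta\omega_I\Delta\omega_J}{\pi\kappa\omega_J}\,n(\omega_I)\sin^2\vartheta. \tag{19}
$$

The Planck factor now depends on the *in* frequency. The envelope decays only as $1/\omega_J$, up to the exponentially large frequencies at which the errors (10) or (13) matter. Since $N_J\ge|\beta_{1J}|^2$, the outgoing spectrum is not Planckian at temperature $\kappa/2\pi$, even though Eq. (11) holds. The advancing mirror of a rigid cavity produces the same tail.

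**Large accelerations:** For $\omega_I,\omega_J\ll\kappa$ the coefficients are proportional to $\sin(\epsilon\omega_I)$. In the symmetric collapse with $\epsilon=0.125$ and $L_0=1.25$, this factor is $\sin(\pi I/10)$. This explains why every tenth *in* mode was found in Ref. [5] to be almost unaffected in the infrared.

## V. Occupation numbers for arbitrary trajectories

Since detailed balance does not distinguish these cases, we turn to the occupation numbers. For any trajectories as in Sec. II, define the peeling function [15], its total variation, and a dimensionless parameter:

$$
k(y)=\frac{h''(y)}{h'(y)},\qquad V=\oint|k'|\,dy,\qquad\delta_J=\frac V{L_1\omega_J^2}. \tag{20}
$$

Our second main result, proved in Appendix B, is that for every $J$

$$
\left|N_J-\frac1{2L_1}\oint\frac{dy}{e^{2\pi\omega_J/|k(y)|}-1}\right|\le\frac54\left(\delta_J^{2/3}+\delta_J\right). \tag{21}
$$

The integrand is taken to be zero where $k=0$. There is no averaging over neighboring modes, and the rays may meet the moving mirrors any number of times. The transients enter the error only through $V$, which does not depend on how abruptly $k$ passes from one value to another.

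Consider the expansions of Secs. III A and III B, and let $\kappa\to\infty$ at fixed lengths with $d>0$. Appendix C shows that $V=O(\kappa)$. It also shows that $|k|$ is close to $\kappa$ on a set of length $2(L_1-L_0)$, and close to zero elsewhere. For any fixed $c>0$ it follows that, uniformly in $\omega_J\ge c\kappa$,

$$
N_J=\left(1-\frac{L_0}{L_1}\right)\frac1{e^{2\pi\omega_J/\kappa}-1}+O\!\left((\kappa L_0)^{-2/3}\right). \tag{22}
$$

The oscillations of Eq. (15) disappear in the sum over *in* modes. The gray-body factor of the observable spectrum is a constant, the fraction of the final cavity created by the expansion.

The limit (22) does not rely on the form (6). It holds for any family of motions with $V=O(\kappa)$ for which $|k|/\kappa$ has the same limit in $L^1$.

We stress that Eq. (21) bounds an absolute error, so it does not resolve the far tail of the spectrum. At the parameters of Ref. [5] the bound still exceeds the leading term, and Eq. (8) should be used instead.

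## VI. Analysis for expanding-collapsing cavities

Equation (4) holds after any number of cycles, whatever their shape and timing. The Bogoliubov coefficients therefore have no physical runaway, and any growth beyond that bound is numerical. The energy can still grow exponentially under resonant driving [8,16], but only by populating ever higher modes.

We can also determine how the spectrum changes. As in Ref. [5], we define cycles by composing the transformations of the separate strokes. Each expansion from $L_0$ to $L_1=\lambda L_0$ is followed by an ideal adiabatic return, meaning one whose ray map is affine. Such returns can be realized in finite time [17].

After $M$ cycles, with $\omega_J=\pi J/L_0\ge c\kappa$, Appendix C gives

$$
N_J^{(M)}=(\lambda-1)\sum_{j=1}^M\frac{\lambda^{-j}}{e^{2\pi\omega_J/(\lambda^j\kappa)}-1}+O\!\left((\kappa L_0)^{-2/3}\right). \tag{23}
$$

The error constant may depend on $M$. Neither it nor the leading term depends on the waiting times between strokes.

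Each expansion adds one Planck component, and each return raises all the temperatures by the factor $\lambda$. The limiting spectrum is thus a mixture whose highest and lowest temperatures have ratio $\lambda^{M-1}$. While $M(\lambda-1)\ll1$, it stays close to a single Planck law, with an amplitude proportional to $M$. In this limit thermality is lost gradually, over about $L_0/(L_1-L_0)$ cycles.

## VII. Conclusions

We have solved the expanding, collapsing and rigid configurations of Ref. [5] in closed form, with a bounded remainder. The solution derives the fitted spectrum and extends it beyond the thermal band. It also corrects the normalization for two mirrors and shows that the coefficients of the rigid cavity have a thermal band.

For experiments, detailed balance and agreement with the fit at frequencies far below $\kappa$ are both insufficient tests of Hawking radiation. The occupation numbers are a better test, and Eq. (21) controls them for arbitrary motions.

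Our results assume perfectly reflecting mirrors and no dispersion. We have not determined the spectrum for cycles with a sharp return, nor whether the exponent $2/3$ in Eq. (21) is optimal.

## Appendix A: Closed form of the Bogoliubov coefficients

**Leading term.** Fix a mirror, write $s=s_m$, and let $Z=z_m-\epsilon_m/2$, which is odd in $t$. Drop the two sums in Eq. (2). The integrals in Eq. (5) become $e^{ias}{\cal M}(a,b)$ for $\beta$ and $e^{-ibs}{\cal M}(-b,-a)$ for $\alpha$, with an extra sign $(-1)^{I+J}$ for the right mirror. Here

$$
{\cal M}(a,b)=\int dt\;\dot Z\,e^{-2i\kappa(at+bZ)}.
$$

Because $Z$ is odd, $\cal M$ is real and ${\cal M}(-b,-a)={\cal M}(b,a)$.

Set $\xi=(1+e^{2\kappa t-s})^{-1}$ and $\zeta=1-e^{-2s}$. Then $e^{2\kappa t}=e^s(1-\xi)/\xi$ and $e^{2\kappa Z}=e^s(1-\zeta\xi)$, so

$$
{\cal M}(a,b)=\frac{\zeta e^{-is(a+b)}}{2\kappa}\int_0^1\frac{\xi^{ia}(1-\xi)^{-ia}}{(1-\zeta\xi)^{1+ib}}\,d\xi
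=\frac{\pi a}{2\kappa\sinh\pi a}\,G_s(a,b).
$$

The last step uses Euler's integral [18, Eq. 15.3.1] and $|\Gamma(1+ia)|^2=\pi a/\sinh\pi a$. Since $G_s$ is symmetric in $a$ and $b$, this gives the leading terms of Eqs. (8) and (9). Reversing $s$ reverses $Z$, which proves $G_{-s}(a,b)=-G_s(a,-b)$.

**Remainder.** For either mirror, Eq. (6) implies

$$
|z_m|\le\frac{e^{\kappa(\epsilon+2t)}}{2\kappa},\qquad
|z_m-\epsilon_m|\le\frac{e^{\kappa(\epsilon-2t)}}{2\kappa},\qquad
|\dot z_m|\le\min\left(1,e^{\kappa(\epsilon-2|t|)}\right).
$$

Consecutive reflections are at least a time $D$ apart. Summing a geometric series, the terms dropped from $h$ and $y$ are at most

$$
\frac{e^{-2\kappa d}}{\kappa(1-e^{-2\kappa D})}\,e^{\kappa(\pm2t-\epsilon)},
$$

with the upper sign for $h$.

On $|t|\le d+\epsilon/2$ we use $|e^{iX}-e^{iY}|\le|X-Y|$, together with $\int|\dot z_m|e^{\kappa(\pm2t-\epsilon)}dt\le d+1/(2\kappa)$. Since $\kappa D\ge\kappa d\ge1$, this region contributes an error of at most $2(\omega_I+\omega_J)d\,e^{-2\kappa d}/\kappa$.

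Outside that interval the error is at most $2\int|\dot z_m|dt\le2e^{-2\kappa d}/\kappa$. Adding the two mirrors proves Eq. (10).

**Elementary form.** For $s>0$ we apply the connection formula between the arguments $\zeta$ and $1-\zeta$, followed by Euler's transformation [18, Eqs. 15.3.6 and 15.3.3]. The two resulting terms are complex conjugates, and

$$
G_s=\frac2\nu\,{\rm Im}\left[\frac{e^{is\nu}\,\Gamma(1+i\nu)}{\Gamma(1+ia)\Gamma(1+ib)}\,{}_2F_1(-ia,-ib;1-i\nu;e^{-2s})\right].
$$

The Pochhammer symbols satisfy $|(1-i\nu)_j|\ge j!$ and

$$
|(-ib)_j|\le|(-ia)_j|\le a\,(j-1)!\,(1+a^2)^{(j-1)/2}.
$$

If $1+a^2\le e^{2s}$, the term of order $j\ge1$ in the series is therefore at most $a^2e^{-2s}/j^2$. Thus $|{}_2F_1-1|\le2a^2e^{-2s}$. Taking the modulus of the Gamma functions gives Eqs. (12) and (13).

## Appendix B: Proof of the Planck law

Write $\omega=\omega_J$ and $n_k=(e^{2\pi\omega/|k|}-1)^{-1}$. For two *out* labels $x$ and $y$, let

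$$
\Delta=h(y)-h(x),\qquad p=\frac{h'(x)}\Delta,\qquad q=\frac{h'(y)}\Delta,\qquad W=pq.
$$

These functions satisfy

$$
\partial_xp=p\,[k(x)+p],\qquad\partial_yq=q\,[k(y)-q],\qquad\partial_xq=-\partial_yp=W. \tag{B1}
$$

If $k$ is constant, $W(x,x+\tau)$ equals $w(k,\tau)=k^2/[4\sinh^2(k\tau/2)]$. We will compare

$$
A(\tau)=\oint W(x,x+\tau)\,dx\qquad\text{and}\qquad A_0(\tau)=\oint w(k(x),\tau)\,dx.
$$

By periodicity, total derivatives $(\partial_x+\partial_y)F$ drop out of such integrals.

**Integral representation.** Square Eq. (3), set $y=x+\tau$ with $0<\tau<2L_1$, and sum over $I$ using

$$
\sum_{I\ge1}\frac{e^{-iIX}}I=-\log\left(2\sin\frac X2\right)-\frac i2(\pi-X),\qquad X=\frac{\pi\Delta}{L_0}.
$$

The series converges in $L^2$. Now subtract the same expression for an affine map, for which $N_J=0$. The terms linear in $X$ cancel, since $\oint\Delta\,dx=2L_0\tau$. This leaves

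$$
N_J=-\frac J{4L_1^2}\oint d\tau\,e^{-i\omega\tau}S(\tau),\qquad
S(\tau)=\oint dx\,\log\frac{\sin(\pi\Delta/2L_0)}{\sin(\pi\tau/2L_1)}.
$$

The function $S$ is smooth and periodic. In $S''$ we may replace $\partial_y^2$ by $-\partial_x\partial_y$. The partial fraction expansion of $\sin^{-2}$ then shows that $-S''$ is the sum of all translates, by multiples of $2L_1$, of the even function $A(\tau)-2L_1/\tau^2$. Two integrations by parts give

$$
N_J=-\frac1{2\pi\omega L_1}\int_0^\infty\cos(\omega\tau)\left[A(\tau)-\frac{2L_1}{\tau^2}\right]d\tau.
$$

Summing the residues at $\tau=2\pi ij/|k|$ gives $\int_0^\infty\cos(\omega\tau)(w-\tau^{-2})\,d\tau=-\pi\omega n_k$. Therefore

$$
N_J-\frac1{2L_1}\oint n_{k(y)}\,dy=-\frac1{2\pi\omega L_1}\int_0^\infty\cos(\omega\tau)\,(A-A_0)\,d\tau. \tag{B2}
$$

**An identity for the variation.** For $x\le\xi\le y=x+\tau$, let $\sigma=[h(\xi)-h(x)]/\Delta$. At fixed $\xi$ and $\tau$,

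$$
-\frac{d\sigma}{dx}=(1-\sigma)p+\sigma q.
$$

As $x$ goes from $\xi-\tau$ to $\xi$, $\sigma$ falls from 1 to 0. Exchanging the order of integration, we get for every $\tau>0$

$$
\oint dx\int_x^{x+\tau}d\xi\;|k'(\xi)|\,[(1-\sigma)p+\sigma q]=V. \tag{B3}
$$

**A uniform bound.** Let $v(x)=\int_x^{x+\tau}|k'|\,d\xi$ and $\rho(k)=k/(e^{k\tau}-1)$, so that $w=\rho(k)\rho(-k)$. The function $\rho(k)$ decreases while $\rho(-k)=\rho(k)+k$ increases, so $|\rho'|\le1$.

We have $1/p=\int_x^y d\xi\,\exp\int_x^\xi k$, and similarly for $1/q$. Hence $p=\rho(k_1)$ and $q=\rho(-k_2)$, where $k_1$ and $k_2$ are values taken by $k$ on $[x,y]$. It follows that

$$
|W-w(k_1,\tau)|\le p\,v,\qquad|W-w(k_2,\tau)|\le q\,v.
$$

The inequalities $\coth X-1/X\le X/3$ and $\sinh^2X\ge X^2(1+X^2/3)$, for $X>0$, bound the derivative of $(X/\sinh X)^2$ by $2/3$ in modulus. Thus $|\partial_kw|\le1/(3\tau)$, and

$$
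|W-w(k(x),\tau)|\le v(x)\left[\min(p,q)+\frac1{3\tau}\right].
$$

Using Eq. (B3) and $\oint v\,dx=\tau V$, we conclude that

$$
|A(\tau)-A_0(\tau)|\le\tfrac43V. \tag{B4}
$$

**Large separations.** Here $A$ need not be small, because it contains the correlations between Hawking quanta and their partners. We bound its variation instead. Fix $\ell>0$ and define

$$
\begin{aligned}
P(x)&=p(x,x+\ell), & \tilde P(x)&=q(x,x+\ell),\\
Q(y)&=q(y-\ell,y), & \tilde Q(y)&=p(y-\ell,y).
\end{aligned}
$$

Equation (B1) gives

$$
k(x)=\frac{P'}P-P+\tilde P,\qquad k(y)=\frac{Q'}Q+Q-\tilde Q. \tag{B5}
$$

On an interval of length $\ell$ one has $q-p=\int k\,\partial_\xi\sigma\,d\xi$. Integrating by parts, Eq. (B5) becomes $P'=-p\int(1-\sigma)k'\,d\xi$ and $Q'=q\int\sigma k'\,d\xi$. By Eq. (B3),

$$
\oint\left(|P'|+|Q'|\right)\le V. \tag{B6}
$$

Now let $\mu=P(x)/[P(x)+Q(y)]$. Subtracting a total derivative, we can write $A'(\tau)=\oint K(x,x+\tau)\,dx$, where $K=\partial_y(\mu W)-\partial_x[(1-\mu)W]$. From Eqs. (B1) and (B5),

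$$
\frac KW=\frac{2PQ}{P+Q}\left(1-\frac pP-\frac qQ\right)+\mu^2\frac{Q'}Q-(1-\mu)^2\frac{P'}P-\mu\tilde Q-(1-\mu)\tilde P.
$$

The ratios $p/P$ and $q/Q$ are the fractions of $\Delta$ that come from $[x,x+\ell]$ and $[y-\ell,y]$. For $y-x\ge2\ell$ these intervals do not overlap, so the first term is nonnegative. Therefore

$$
K\ge-W\left(\frac{|P'|}P+\tilde P+\frac{|Q'|}Q+\tilde Q\right).
$$

By Eq. (B1), $\int_{x+2\ell}^\infty W\,dy\le P(x)$ and $\int_{-\infty}^{y-2\ell}W\,dx\le Q(y)$. Also, $\oint P\tilde P=\oint Q\tilde Q=A(\ell)$. With Eq. (B6), the negative part of $A'$ satisfies

$$
\int_{2\ell}^\infty(A')_-\,d\tau\le V+2A(\ell).
$$

Since $A(\infty)=0$, an integration by parts gives

$$
\left|\int_{2\ell}^\infty\cos(\omega\tau)A\,d\tau\right|
\le\frac1\omega\left[A(2\ell)+\int_{2\ell}^\infty|A'|\,d\tau\right]
=\frac2\omega\int_{2\ell}^\infty(A')_-\,d\tau\le\frac{2V+4A(\ell)}\omega.
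$$

The function $A_0$ is decreasing and obeys $A_0\le2L_1/\tau^2$, so its corresponding integral is at most $L_1/(\omega\ell^2)$. By Eq. (B4), $A(\ell)\le2L_1/\ell^2+4V/3$.

**Conclusion.** Using Eq. (B4) for $\tau<2\ell$, the integral in Eq. (B2) is bounded by

$$
\frac83V\ell+\frac{9L_1}{\omega\ell^2}+\frac{22V}{3\omega}.
$$

If $V=0$, the map is affine and there is nothing to prove. Otherwise, choose $\ell=2[L_1/(\omega V)]^{1/3}$ and divide by $2\pi\omega L_1$. The error is at most

$$
\frac{91}{24\pi}\,\delta_J^{2/3}+\frac{11}{3\pi}\,\delta_J.
$$

Both constants are below $5/4$, which proves Eq. (21).

## Appendix C: Peeling function for expansions and cycles

**One expansion.** Equation (6) is equivalent to $\tanh\kappa Z=\tanh(s/2)\tanh\kappa t$. In the null coordinates $u=t-Z$ and $v=t+Z$, this reads $\sinh\kappa u=e^{-s}\sinh\kappa v$. For the map $u(v)$ it follows that

$$
1-u'^2=\frac{1-e^{-2s}}{1+e^{-2s}\sinh^2\kappa v},\qquad\frac{u''}{u'}=\kappa\,(1-u'^2)\tanh\kappa v.
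$$

For $s>0$, the factors $1-u'^2$ and $\tanh\kappa v$ are monotonic on each half-line and bounded by one in modulus. So $u''/u'$ has variation at most $4\kappa$, and $u'$ has variation at most 2. Moreover,

$$
u'\le e^{\kappa(|v|-\epsilon_m)},\qquad1-u'^2\le4e^{-2\kappa(|v|-\epsilon_m)}.
$$

Each ray has at most one reflection with $|t|<D/2$. The maps of all its other reflections differ from translations, together with their first three derivatives, by a power of $\kappa$ times $e^{-\kappa d}$ in total. The derivatives of $u$ are bounded by powers of $\kappa$. These other reflections therefore change the full map $h_e$, its peeling function $k_e$, and $k_e'$ by exponentially small amounts.

Let $\chi$ be the indicator function of the arcs $|v|<\epsilon_m$, whose total length is $2(L_1-L_0)$. All reflections are redshifts, so $h_e'\le1$. The preceding bounds give

$$
\begin{gathered}
\oint|k_e'|=O(\kappa),\qquad\oint|h_e''|=O(1),\\
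\oint\big||k_e|-\kappa\chi\big|=O(1),\qquad\oint|h_e'-(1-\chi)|=O(\kappa^{-1}).
\end{gathered}\tag{C1}
$$

As a function of $|k|$, $n_k$ has Lipschitz constant $1/(2\pi\omega)$. For $\omega\ge c\kappa$ we thus have

$$
\oint n_{k_e}\,dy=2(L_1-L_0)\,n(\omega)+O(\kappa^{-1}),\qquad\delta_J=O(\kappa^{-1}).
$$

Equation (22) follows from Eq. (21).

**Cycles.** Suppose that the previous cycles give a map $h$ with variation $V=O(\kappa)$. Its peeling function has zero mean, so $|k|\le V$. Waiting times only insert translations, which affect none of the estimates.

After another expansion the map is $h\circ h_e$, with peeling function $\tilde k=(k\circ h_e)\,h_e'+k_e$. Its variation is at most

$$
V+V\oint|h_e''|+\oint|k_e'|=O(\kappa).
$$

By Eq. (C1), $|\tilde k|$ differs from $\kappa\chi+(1-\chi)|k\circ h_e|$ by $O(1)$ in $L^1$. We apply the Lipschitz bound, replace the weight $1-\chi$ by $h_e'$, and change variables. This gives

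$$
\oint n_{\tilde k}\,dy=2(L_1-L_0)\,n(\omega)+\oint n_k\,dy+O(\kappa^{-1}).
$$

The return map is $y\mapsto\lambda y+{\rm const}$. It multiplies the peeling function by $\lambda$ and divides lengths by $\lambda$. The averaged Planck factor after $M$ cycles therefore obeys

$$
\bar N_M(\omega)=\lambda^{-1}\left[(\lambda-1)\,n(\omega/\lambda)+\bar N_{M-1}(\omega/\lambda)\right]+O(\kappa^{-1}),\qquad\bar N_0=0.
$$

Solving this recursion and applying Eq. (21) proves Eq. (23).
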